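# Exact level spacing statistics of disordered finite superlattices and motional narrowing without random matrix theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level spacing problem for a long finite superlattice of repulsive binary alloy quantum wells is solved in the weak scattering limit, for any ratio $\ell$ of system length to localization length. The spacing distribution of $k$-th neighbours is expressed through the Fredholm determinant of an elementary kernel. We prove that it evolves monotonically from equal spacings to the Poisson law, and we obtain both of its tails, constants included. The results also hold for the weakly disordered Anderson chain, where they answer a question of Kritchevski, Valkó and Virág on large gaps. Each level has a Gaussian line shape whose width falls as the inverse square root of the number of wells, however weak the level repulsion is.

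PACS numbers: 71.23.An, 73.20.Dx, 73.20.Jc

## I. Introduction

Rey-González and Schulz [1] studied finite superlattices whose wells are short repulsive binary alloys. Like the random dimer chain [2,3], this alloy is transparent at one energy, and nearby states can extend over many wells. Their histograms, for up to fifteen wells, resemble the Wigner surmise in some minibands and approach the Poisson law as wells are added. They also found that individual levels narrow with increasing length, and attributed this to random matrix theory (RMT).

The two ends of such a crossover are now understood. Localized chains have Poisson statistics [4], even for binary disorder [5]. At the transparent energy of a random polymer chain the levels are equally spaced [6]. In between, spacing distributions are usually fitted by interpolation formulas [7].

The closest rigorous work is that of Kritchevski, Valkó and Virág [8]. They showed that the levels of an Anderson chain, of length comparable to its localization length, converge to a point process $\mathrm{Sch}_\tau$ defined by a family of stochastic differential equations. They gave an upper bound for small gaps, which already excludes power-law repulsion. For large gaps they found the leading exponent and asked how finer asymptotics would compare with RMT. Holcomb and Valkó [9] obtained the large deviations of the level count, also at leading exponential order. To our knowledge the spacing distribution itself has remained unknown.

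In the present paper we derive this distribution and prove that it governs the minibands of the superlattice. The answer plays the role that Gaudin's determinant [10] plays in RMT. We use it to show that the suppression of level repulsion seen in Ref. [1] is monotone. We also replace the two gap estimates of Ref. [8] by asymptotic equalities for the spacing densities.

We first describe the model and reduce it to a phase equation. Next we derive the exact statistics, and then analyse their evolution with length and their tails. Motional narrowing is treated last.

## II. Superlattice model Hamiltonian and crossover limit

We consider the tight-binding chain of Ref. [1],

$$H=\sum_{n=1}^{M}\varepsilon_n|n\rangle\langle n|+\sum_{n=1}^{M-1}V_{n,n+1}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big),\tag{1}$$

with negative hoppings and levels $E_1<\dots<E_M$. It has $N$ cells, each a well of $L_w$ sites followed by an ordered barrier of $L_b$ sites. A fixed number of extra barrier sites closes each end.

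The wells are independent, identically distributed words in $A$ and $B$ with no $BB$ bond. We take them to begin and end with $A$, which is the first interface configuration of Ref. [1]. Their law is otherwise arbitrary, provided that some two words differing at a single site have positive probability. Brackets denote disorder averages.

Let $\chi_n$ be 1 on $B$ sites and 0 elsewhere, and let $\gamma=V_{AB}/V_{AA}$. Multiplying the wave function by $\gamma$ on the $B$ sites turns the eigenvalue equation into

$$(H_0-E)u=\delta(E)\,\chi u,\qquad \delta(E)=\gamma^{-2}(E-\varepsilon_B)-(E-\varepsilon_A),\tag{2}$$

where $H_0$ is the superlattice with pure $A$ wells. Replacing $\chi_n$ by $\bar\chi_n=\langle\chi_n\rangle$ defines the *averaged chain*, with levels $\bar E_j$.

By the *crossover limit* we mean $N\to\infty$ with an index $j=j(N)$ such that:

- $\bar E_j$ tends to an energy inside a miniband of the averaged chain, where the Bloch phase $\eta$ per cell satisfies $e^{4i\eta}\ne1$;
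- $N\delta^2$ has a finite positive limit, where $\delta=\delta(\bar E_j)$.

The parameters $\varepsilon_B$ and $\gamma$ may depend on $N$ if they converge, with $\lim\gamma>0$. This covers any miniband at weak alloy contrast. It also covers fixed parameters near the transparent energy, where $\delta(E)=0$. For the values of Ref. [1] that energy is $-0.685$ eV. With $L_w=40$ and $L_b=2$ the cell transfer matrix has trace $2\cos\eta\approx0.89$ there, so the first condition holds.

Let $F_n$ be a Bloch solution of the averaged chain at $\bar E_j$, continued through the end sites to $0\le n\le M+1$. We normalize it by $F_0>0$ and $|V^0_{n,n+1}|\,\mathrm{Im}(F_n^*F_{n+1})=1$, where $V^0$ denotes the hoppings of $H_0$ (barrier values on the two outer bonds). At site $r$ of cell $m$ it equals $e^{im\eta}f_r$. The forward and backward scattering amplitudes of a well are

$$\alpha_0=\tfrac12\sum_r(\chi_r-\bar\chi_r)|f_r|^2,\qquad \alpha_1=\tfrac12\sum_r(\chi_r-\bar\chi_r)f_r^2 .$$

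With $\mathcal M=\sum_r[1+(\gamma^{-2}-1)\bar\chi_r]|f_r|^2$, we define

$$D=\frac{2\pi}{N\mathcal M},\qquad \ell_0=\lim N\delta^2\langle\alpha_0^2\rangle,\qquad \ell=\lim\tfrac12N\delta^2\langle|\alpha_1|^2\rangle .\tag{3}$$

Here $D$ is the mean spacing. Since no $f_r$ vanishes, $\ell>0$. It is $N$ times the usual second-order Lyapunov exponent per cell, that is, the length in units of the amplitude localization length.

We now show that the levels are described by the phase equation

$$d\theta_s=\pi s\,dt+\sqrt{\ell_0}\,dB_0+\sqrt\ell\,(\cos2\theta_s\,dB_1+\sin2\theta_s\,dB_2),\qquad\theta_s(0)=0,\tag{4}$$

where the independent standard Brownian motions $B_i$ are common to all real $s$. The derivative $\partial_s\theta_s$ solves a linear equation with a positive source, so $\theta_s(t)$ is smooth and strictly increasing in $s$ for $t>0$ (see Ref. [8]). Put $\Theta(s)=\theta_s(1)/\pi$ and let $\lambda$ be its inverse function. The claim is that, for a constant $s_0$,

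$$\frac{E_{j+k}-\bar E_j}{D}+s_0\ \longrightarrow\ \lambda(k)\tag{5}$$

jointly in distribution for any finite set of integers $k$. The argument adapts Refs. [3,8].

Take the solution of Eq. (2) with $u_0=0$. As in Ref. [11], define $Z_n$ by $u_n=\mathrm{Im}(Z_nF_n)$ and $u_{n+1}=\mathrm{Im}(Z_nF_{n+1})$, with $Z_0=1$. Then $Z_n=Z_{n-1}-v_nu_nF_n^*$, where

$$v_n=\delta\,(\chi_n-\bar\chi_n)+(E-\bar E_j)[1+(\gamma^{-2}-1)\chi_n].$$

Let $\omega_n=\arg F_n$, with $\omega_0=0$ and increments in $(0,\pi)$. The phase $\vartheta_n=\arg Z_n$ obeys

$$\cot(\vartheta_n+\omega_n)=\cot(\vartheta_{n-1}+\omega_n)-v_n|F_n|^2,\tag{6}$$

both angles lying between the same consecutive multiples of $\pi$. Hence $\vartheta_M+\omega_{M+1}$ increases strictly with $E$, starting from a value in $(0,\pi)$ at $E=-\infty$. It therefore equals $p\pi$ at $E_p$. The same reasoning for the averaged chain gives $\omega_{M+1}=j\pi$. Thus

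$$E_{j+k}\le E\iff\vartheta_M(E)\ge k\pi.\tag{7}$$

At $E=\bar E_j+sD$, expanding Eq. (6) gives the change of phase across cell $m$ as

$$\delta\big[\alpha_0-\mathrm{Re}\,(\alpha_1e^{2i(\vartheta+m\eta)})\big]+N^{-1}q_s(\vartheta+m\eta)+O(N^{-3/2}).$$

The trigonometric polynomial $q_s$ has harmonics $0,\pm2,\pm4$ and bounded coefficients, which are random only through well $m$. By Eq. (3), the constant term of $\langle q_s\rangle$ tends to $\pi(s+s_0)$, where $s_0$ comes from the second order in $\delta$.

Consider finitely many values of $s$, and use the time $t=m/N$. The increments are $O(N^{-1/2})$ and their conditional means are $O(N^{-1})$, so the phase processes are tight, with continuous limits. The accumulated conditional means and covariances contain oscillating sums $N^{-1}\sum_me^{2ipm\eta}h_m$. Here $p=\pm1,\pm2$, and $h_m$ is a bounded Lipschitz function of the phases entering cell $m$. Since $e^{4i\eta}\ne1$, summation by parts bounds these sums by $O(N^{-1/2})$. The end sites contribute $O(1/N)$.

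What remains is the drift $\pi(s+s_0)$ and the covariance rate $\ell_0+\ell\cos2(\vartheta-\vartheta')$. This is the martingale problem of Eq. (4) with parameter $s+s_0$, and it has a unique solution because Eq. (4) has Lipschitz coefficients [12]. Each $\Theta(s)$ is Gaussian and so has no atoms. Equation (7) then gives Eq. (5).

For $\ell_0=2\ell$, the points $2\pi\lambda(k)$ form the process $\mathrm{Sch}_\tau$ of Ref. [8] with $\tau=8\ell$. The results on spacings below therefore apply to the Anderson chain as well.

## III. Exact level spacing statistics

Let $S_k=\lambda(k)-\lambda(0)$, $k\ge1$, be the limit of $(E_{j+k}-E_j)/D$. On the real line, consider the integral operator with kernel

$$K_c(x,y)=\frac{e^{-c|x-y|}}{\pi\sqrt{(1+x^2)(1+y^2)}},\qquad c=\frac{\pi s}{4\ell}.\tag{8}$$

It is positive and has trace one. We denote its eigenvalues by $\mu_1\ge\mu_2\ge\dots$

Our main result is that, *for all $\ell>0$ and $k\ge1$, the spacing $S_k$ has the density*

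$$\boxed{\,P_k(s)=\frac{d^2}{ds^2}\int_{1-i\infty}^{1+i\infty}\frac{dz}{2\pi i}\,\frac{e^{zs}}{z^2\,\det(1+zK_c)^k}\,}\tag{9}$$

*for $s>0$, where the derivatives also act on $c$.* In particular, $\ell_0$ does not appear.

There is an equivalent probabilistic form. Let $X_1(c)=\sum_n\mu_ne_n$, where the $e_n$ are independent exponential variables of mean one. Let $X_k(c)$ be a sum of $k$ independent copies of $X_1(c)$. Writing $x_+=\max(x,0)$, we have

$$\langle(S_k-s)_+\rangle=\langle(X_k(c)-s)_+\rangle.\tag{10}$$

The derivation has three steps. The first reduces the spacing to a single diffusion. The covariances in Eq. (4) depend only on phase differences, so $\Theta(s+h)-h$ has the same law as $\Theta(s)$, as a process in $s$. Consequently $\lambda(x+h)-h$ has the law of $\lambda(x)$, and $\langle S_k\rangle=k$.

Now $(\Theta(s)-\Theta(0)-k)_+$ is the length of the set of $x$ for which $\lambda(x)>0$ and $\lambda(x+k)<s$. Its average is therefore

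$$\int dx\ \mathrm{Prob}\{\lambda(0)+x>0,\ \lambda(k)+x<s\}=\langle(s-S_k)_+\rangle\equiv G_k(s).\tag{11}$$

The same invariance identifies $\mathcal E(s)=\langle(S_1-s)_+\rangle$ as the gap probability. It is the probability that $[0,s]$ contains no level after the spectrum is shifted by an independent uniform fraction of a spacing.

The second step introduces passage times. By Eq. (4), the difference $a=\theta_s-\theta_0$ satisfies

$$da=\pi s\,dt+2\sqrt\ell\,\sin a\,dB.$$

At multiples of $\pi$ the noise vanishes and the drift is positive, so these points are crossed only upwards. The time $T_k$ needed to reach $k\pi$ is thus a sum of $k$ independent copies of $T_1$. This renewal property was used in Ref. [9]. Since $(a(1)-k\pi)_+=a(1)-a(\min(T_k,1))$, optional stopping gives

$$G_k(s)=\langle(s-sT_k)_+\rangle.\tag{12}$$

The third step finds the law of $T_1$. In the variable $x=-\cot a$ the generator is $2\ell(2c+\partial_x)(1+x^2)\partial_x$. Its eigenfunction $W$ with eigenvalue $2\ell g$ and $W(-\infty)=1$ is obtained from

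$$(1+x^2)W'(x)=\frac g{2c}\Big[1+\int_{-\infty}^x\big(1-e^{-2c(x-y)}\big)W'(y)\,dy\Big],\tag{13}$$

as one checks by applying $2c+\partial_x$. Iteration gives, for $J(g,c)=W(+\infty)$,

$$J=1+\sum_{n\ge1}\Big(\frac g{2c}\Big)^n\int_{x_1<\dots<x_n}\prod_{i=1}^n\frac{dx_i}{1+x_i^2}\prod_{i=1}^{n-1}\big(1-e^{-2c(x_{i+1}-x_i)}\big).$$

This series is entire in $g$ and analytic for $\mathrm{Re}\,c>0$.

The last product equals $\det[e^{-c|x_i-x_{i'}|}]$. Indeed, subtracting $e^{-c(x_{i+1}-x_i)}$ times row $i+1$ from row $i$ makes that matrix triangular. The series is therefore a Fredholm expansion:

$$J(g,c)=\det(1+zK_c),\qquad z=\frac{\pi g}{2c}=\frac{2\ell g}{s}.\tag{14}$$

For $g>0$ the function $W$ increases from 1 to $J$, so $e^{-2\ell gt}W(x(t))$ is a bounded martingale up to $T_1$. Hence $\langle e^{-zsT_1}\rangle=\prod_n(1+z\mu_n)^{-1}$, and $sT_k$ has the law of $X_k(c)$. That diffusion passage times are sums of exponential variables is classical [13]; the point here is the explicit kernel.

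Both $S_k$ and $X_k$ have mean $k$, so Eq. (12) is equivalent to Eq. (10). Laplace inversion gives

$$G_k(s)=\frac{s}{2\ell}\int\frac{dg}{2\pi i}\,\frac{e^{2\ell g}}{g^2J(g,c)^k}\tag{15}$$

on any vertical line with $\mathrm{Re}\,g>0$. The law of $S_k$ is $G_k''$, and we show after Eq. (22) that $G_k$ is analytic for $s>0$. This proves Eq. (9).

## IV. Suppression of level repulsion

In the crossover limit the length, the barriers and the miniband index affect the spacing statistics only through $\ell$. The dependence is monotone: *for every convex function $\Psi$ and every $k$, the average $\langle\Psi(S_k)\rangle$ is nondecreasing in $\ell$.* This includes the variance of the spacing and the gap probability at every $s$.

To prove it, take $c'>c$. The function $e^{-(c'-c)|x-y|}$ is the average of $e^{iq(x-y)}$ over a Cauchy variable $q$ of width $c'-c$. So $K_{c'}$ is an average of the operators $e^{iqx}K_ce^{-iqx}$, all of which have the spectrum of $K_c$.

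Fix an orthonormal basis and independent standard complex Gaussian variables $\xi_n$. The form $\sum K_{nn'}\xi_n^*\xi_{n'}$ converges in mean square, is linear in $K$, and has the law of $\sum\mu_ne_n$. Jensen's inequality, applied to a sum of $k$ independent copies, gives

$$\langle(X_k(c')-s)_+\rangle\le\langle(X_k(c)-s)_+\rangle .$$

At fixed $s$, increasing $\ell$ decreases $c$. By Eq. (10), $\langle(S_k-s)_+\rangle$ is then nondecreasing in $\ell$ for every $s$. Since the mean of $S_k$ is fixed, this is equivalent to the statement for all convex functions.

The two ends of the evolution follow from

$$\mathrm{Var}\,X_1=\mathrm{tr}\,K_c^2=\frac2\pi\int_0^\infty\frac{e^{-4cx}}{1+x^2}\,dx .$$

As $\ell\to0$ this vanishes, so $S_k\to k$ and the levels are equally spaced.

As $\ell\to\infty$, the integral equals $1-(8c/\pi)[1-\gamma_E-\ln4c]+O(c^2)$, where $\gamma_E$ is Euler's constant. Put $\epsilon=1-\mu_1$. The inequalities $\mu_1^2\le\mathrm{tr}K_c^2\le\min(\mu_1,\mu_1^2+\epsilon^2)$ show that $\epsilon\to0$ and $1-\mathrm{tr}K_c^2=2\epsilon+O(\epsilon^2)$.

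Write $X_1=\mu_1e_1+Y$, where $\langle Y\rangle=\epsilon$ and $\langle Y^2\rangle\le2\epsilon^2$. The function $y\mapsto\langle(\mu_1e_1+y-s)_+\rangle$ has value $\mu_1e^{-s/\mu_1}$ and slope $e^{-s/\mu_1}$ at zero. Its second derivative lies between 0 and $1/\mu_1$. Thus $\mathcal E(s)=e^{-s/\mu_1}+O(\epsilon^2)$, and at fixed $s$

$$\mathcal E(s)=e^{-s}\Big[1-\frac{s^2}{\ell}\Big(\ln\frac{\ell}{\pi s}+1-\gamma_E\Big)\Big]+O\Big(\frac{\ln^2\ell}{\ell^2}\Big).\tag{16}$$

The gap probability therefore rises steadily from $(1-s)_+$ to the Poisson value $e^{-s}$. The logarithm is the counterpart of the one known in the two-level correlations of long chains [14,15].

## V. Tails of the level spacing distributions

Fix $\ell>0$ and $k\ge1$. *As $s\to0$,*

$$P_k(s)=\frac{4k}{s\,w\sqrt{2\pi\ell}}\exp\Big\{-\frac{k^2w(w-2)}{2\ell}-\frac\ell2\Big\}\big[1+O(1/w)\big],\tag{17}$$

*where $w>1$ solves $we^{-w}=\pi s/(8k)$. As $s\to\infty$,*

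$$P_k(s)=\frac{4\pi(\pi s)^{k-1}}{(k-1)!}\Big(\frac s\ell\Big)^{k/2}\exp\Big\{-\frac{\pi^2s^2}{8\ell}-\Big(1-\frac k\ell\Big)\frac{\pi s}2+\frac\ell2\Big\}\big[1+o(1)\big].\tag{18}$$

Both follow from a differential equation for the determinant. Below, $C$ denotes positive constants that may depend on $\ell$ and $k$.

By Eq. (13), the function $\psi=(2c/g)e^{cx}(1+x^2)W'$ solves

$$\psi''=\Big[c^2+\frac{g}{1+x^2}\Big]\psi .$$

It behaves as $e^{cx}$ at $-\infty$ and as $Je^{cx}$ at $+\infty$. So $J$ is the Jost function of a Lorentzian potential, and Eq. (14) is an instance of the Jost–Pais identity [16]. The Wronskian of $\psi(x)$ and $\psi(-x)$ gives $J=\psi(0)\psi'(0)/c$.

Set $\varphi(y)=\psi(-\sinh y)/\sqrt{\cosh y}$ and $\nu^2=g+\tfrac14$. Then

$$\varphi''=\big[\nu^2+c^2\cosh^2y-\tfrac34\,\mathrm{sech}^2y\big]\varphi,\qquad J=-\frac{\varphi(0)\varphi'(0)}c,\tag{19}$$

with $\varphi\sim(\cosh y)^{-1/2}e^{-c\sinh y}$ as $y\to+\infty$.

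We begin with small spacings, using the Liouville–Green theorem (Ref. [17], Chap. 6, Theorem 11.1). Suppose that $Q$ and $h$ are analytic near a half line on which $\mathrm{Re}\,Q^{1/2}>0$. Then $\varphi''=(Q+h)\varphi$ has a solution $Q^{-1/4}e^{-\int Q^{1/2}}(1+\epsilon)$, with $|\epsilon|$ and $|Q^{-1/2}\epsilon'|$ at most $e^{\mathcal V}-1$, where

$$\mathcal V(y)=\int_y^\infty\big|Q^{-1/4}(Q^{-1/4})''-hQ^{-1/2}\big|.\tag{20}$$

Take $Q=\nu^2+c^2\cosh^2y$ and $h=-\frac34\mathrm{sech}^2y$, with $|\arg\nu|\le\pi/4$ and $|\arg c|\le\pi/8$. Then $\mathrm{Re}\,Q>0$, and $|Q|$ is comparable to $|\nu|^2+|c|^2\cosh^2y$. The integrand in Eq. (20) is at most

$$C\big(|c|^2\cosh^2y\,|Q|^{-3/2}+|\nu|^{-1}\mathrm{sech}^2y\big).$$

Using $|c|e^y$ as the variable in the first term, we find $\mathcal V(0)\le C/|\nu|$ uniformly in $c$. Since $Q'(0)=0$, Eq. (19) gives

$$J=e^{2I}[1+O(1/|\nu|)],\qquad I=\int_0^\infty(Q^{1/2}-c\cosh y)\,dy.\tag{21}$$

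The same elliptic integral appears in the passage time bounds of Ref. [9].

Replacing $\cosh y$ by $e^y/2$ changes $I$ by $O(|c|)$, because $\sqrt{\nu^2+z^2}-z$ has a bounded derivative on the ray $\arg z=\arg c$. The new integral equals $\nu\ln[2(\nu+\tilde\nu)/c]-\tilde\nu+c/2$, where $\tilde\nu^2=\nu^2+c^2/4$. Hence, for $|\nu|\ge\max(|c|,C)$,

$$J=\Big(\frac{4\nu}{ec}\Big)^{2\nu}e^{r},\qquad r=O(|c|+1/|\nu|).\tag{22}$$

On a line far enough to the right, the integral in Eq. (15) therefore converges locally uniformly for $c$ in the sector. This gives the analyticity of $G_k$ used in Sec. III.

The remainder $r$ is analytic in $c$. For small real $c$, Cauchy's estimate shows that $c\,\partial_cr$ and $c^2\partial_c^2r$ obey the same bound as $r$. We may thus differentiate Eq. (15) twice. Choose the line $\nu^2=\nu_0^2+iy$ with $\nu_0=kw/(2\ell)$, so that $\ln(4\nu_0/c)=w$. We obtain

$$P_k(s)=\frac{2k^2e^{-\ell/2}}{\ell s}\int\frac{dy}{2\pi}\,\frac{e^{\Phi}}{\nu^2}\,[1+O(1/w)],\qquad\Phi=2\ell\nu^2-2k\nu\ln\frac{4\nu}{ec},\tag{23}$$

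with an error uniform in $y$.

The point $y=0$ is a saddle, with value $\Phi_0=-k^2w(w-2)/(2\ell)$. For $y=\nu_0t$ and $|t|\le\nu_0$, Taylor's formula gives

$$\Phi-\Phi_0=-\tfrac12\ell t^2+O\big((t^2+|t|^3)/w\big).$$

On the whole line we have $\ln(4|\nu|/c)\ge w$ and $\mathrm{Im}\,\nu\,\arg\nu\le(\mathrm{Im}\,\nu)^2/\mathrm{Re}\,\nu\le2(\mathrm{Re}\,\nu-\nu_0)$. Therefore

$$\mathrm{Re}\,\Phi-\Phi_0\le-2k(w-3)(\mathrm{Re}\,\nu-\nu_0)\le-C\min\big(t^2,\ w|y|^{1/2}\big).$$

These two estimates show that the integral in Eq. (23) equals $e^{\Phi_0}[1+O(1/w)]/(\nu_0\sqrt{2\pi\ell})$. This proves Eq. (17).

For large spacings we put $g=-c^2+2cb$. We first show that, as $\mathrm{Re}\,c\to\infty$ with $|\mathrm{Im}\,c|\le1$,

$$\hat J\equiv e^{2c}(8c)^{-b}J\ \longrightarrow\ \frac{\sqrt{2\pi}}{\Gamma(b+\frac12)},\tag{24}$$

uniformly for bounded complex $b$.

Write $\varphi=\varphi_0h$ with $\varphi_0=(\sinh y)^{-1/2}\coth^b(y/2)\,e^{-c\cosh y}$, so that $h(\infty)=1$. Substitution in Eq. (19) gives $(\varphi_0^2h')'=\rho\,\varphi_0^2h$, where

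$$\rho=-\tfrac34\,\mathrm{sech}^2y-\frac{b^2+2b\cosh y+\frac34}{\sinh^2y}.\tag{25}$$

For $y\ge y_0|c|^{-1/2}$, with $y_0$ a large constant, we have $\mathrm{Re}(\varphi_0'/\varphi_0)\le-\frac12|c|\sinh y$. The equation $h'=-\varphi_0^{-2}\int_y^\infty\rho\,\varphi_0^2h$ then gives

$$|h'(y)|\le\frac{C\cosh y}{|c|\sinh^3y}\,\sup|h| .$$

Integrating from infinity yields a contraction on this half line, and $h=1+O(1/(|c|y^2))$.

In the variable $t=\sqrt{2|c|}\,y$, the function $\tilde\varphi=e^c2^{-b}(2|c|)^{-b/2-1/4}\varphi$ solves $\tilde\varphi''=[t^2/4+b+o(1)]\tilde\varphi$ on bounded intervals. It is bounded, together with its derivative, at $t=\sqrt2\,y_0$. Every limit point solves Weber's equation and equals $t^{-b-1/2}e^{-t^2/4}[1+O(t^{-2})]$. It must therefore be the parabolic cylinder function $U(b,t)$. Equation (24) follows from Eq. (19) and the value $U(b,0)U'(b,0)=-\sqrt{\pi/2}/\Gamma(b+\frac12)$ [17].

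By Hurwitz's theorem, $J$ has simple zeros $b_1\to-\frac12$ and $b_2\to-\frac32$, and $b_1$ is analytic in $c$. For real $c$, Eq. (19) shows that $J$ vanishes exactly when $-2cb$ is an eigenvalue of

$$\mathcal H=-\partial_y^2+c^2\sinh^2y+\tfrac14-\tfrac34\,\mathrm{sech}^2y$$

on the whole line. Comparison with the harmonic oscillator gives $\mathcal H\ge c-\frac12$. So for large $c$ the only zero with $\mathrm{Re}\,b\ge-1$ is $b_1$.

We need one more order for $b_1$. At $b=-\frac12$, the function $\varphi_0$ is proportional to $e^{-c\cosh y}/\cosh(y/2)$, which is smooth on the whole line. It satisfies $(\mathcal H-c)\varphi_0=\rho\varphi_0$, and Eq. (25) becomes

$$\rho=\frac1{1+\cosh y}-\tfrac34\,\mathrm{sech}^2y=-\tfrac14+O(y^2).$$

Since $\|y^2\varphi_0\|=O(1/c)\|\varphi_0\|$, the operator $\mathcal H$ has an eigenvalue $c-\frac14+O(1/c)$. Thus, for real $c$,

$$b_1=-\frac12+\frac1{8c}+O(c^{-2}).\tag{26}$$

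We now move the contour in Eq. (15) to $\mathrm{Re}\,g=g_*=-c^2-2c$. This is allowed because, by Eq. (14), $|J|$ increases with $|\mathrm{Im}\,g|$. The pole at $g=0$ contributes $s-k$. Hence $\langle(S_k-s)_+\rangle$ is the sum of the shifted integral and the residue $R$ at $b_1$. With $\Lambda=4\ell c-k\ln8c$,

$$
\begin{aligned}
R&=\frac{4\,e^{-2\ell c^2+2kc}}{\pi c^2}\ \mathop{\mathrm{Res}}_{b=b_1}\ \frac{e^{\Lambda b}}{(1-2b/c)^2\hat J^{\,k}}\\
&=\frac{4\,\Lambda^{k-1}\,e^{-2\ell c^2+2kc+\Lambda b_1}}{\pi c^2\,(k-1)!\,(2\pi)^{k/2}}\,[1+o(1)].
\end{aligned}\tag{27}
$$

This holds throughout the strip $|\mathrm{Im}\,c|\le1$, where it gives $\ln R=-2\ell c^2+2(k-\ell)c+o(c)$. Cauchy's estimate then yields $d^2R/ds^2=\pi^2c^2R\,[1+o(1)]$. Inserting Eq. (26) produces the right side of Eq. (18).

It remains to bound the shifted integral. We hold the line fixed while differentiating. Write $J=\det(1+gA)$, where

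$$A=(1+x^2)^{-1/2}(c^2-\partial_x^2)^{-1}(1+x^2)^{-1/2}.$$

For $c\ge1$ the first two $c$ derivatives of $A$ lie between $-6A$ and $6A$, so their trace norms are bounded. The zeros nearest to $g_*$ are at distance $c[1+o(1)]$, so $\|(1+gA)^{-1}\|\le Cc$ on the line. It follows that $|\partial_c^pJ^{-k}|\le C(c|g|)^p|J|^{-k}$ for $p\le2$.

Keeping only the growth of the factors belonging to $b_1$ and $b_2$, we also have

$$|J(g_*+iy,c)|\ge|J(g_*,c)|\Big(1+\frac{y^2}{4c^2}\Big).$$

By Eq. (24) at $b=-1$, the shifted integral and its first two derivatives are at most $c^Ce^{-2\ell c^2-4\ell c+2kc}$. Up to a power of $c$, this is smaller than $R$ by the factor $e^{-2\ell c}$. This proves Eq. (18).

We can now compare with earlier results. Equation (17) gives $\ln P_1\sim-\ln^2s/(2\ell)$. The corresponding exponent in the small-gap bound of Ref. [8] is $-\ln^2s/(8\ell)$, so the true exponent is four times larger. For a cluster of $k+1$ levels it is multiplied by a further $k^2$.

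For large gaps, let $\mathrm{Sch}^*_\tau$ be the uniformly shifted process of Ref. [8], and put $x=2\pi s$. Equations (26) and (27) with $k=1$ give

$$\mathrm{Prob}\{\mathrm{Sch}^*_\tau\cap[0,x]=\emptyset\}\sim8\Big(\frac{\tau}{\pi x}\Big)^{3/2}\exp\Big\{-\frac{x^2}{4\tau}+\Big(\frac2\tau-\frac14\Big)x+\frac\tau{16}\Big\}.\tag{28}$$

Reference [8] obtained the term $-x^2/(4\tau)$. For random matrices with Dyson index $\beta$, the gap probability is asymptotic to a constant times [18]

$$x^{(\beta/2+2/\beta-3)/4}\exp\Big\{-\frac{\beta x^2}{64}+\Big(\frac\beta8-\frac14\Big)x\Big\}.$$

The single choice $\beta=16/\tau=2/\ell$ matches *both* the quadratic and the linear term of Eq. (28). The powers never match, since the RMT power is at least $-\frac14$. This is the comparison asked for in Ref. [8]. It also helps explain why Wigner-like fits can look convincing: at $\ell=2$ the large-gap tail agrees with that of the orthogonal ensemble up to a power.

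## VI. Motional narrowing

The line shape of an individual level follows from Eq. (5). As noted in Ref. [8], a single phase in Eq. (4) is a Brownian motion with drift. Thus $\Theta(s)$ is Gaussian with mean $s$ and variance $(\ell+\ell_0)/\pi^2$. Since $\lambda(0)\le s$ exactly when $\Theta(s)\ge0$, the limiting line shape is Gaussian for every $\ell$. By Eq. (3), its width in energy is

$$\sigma=\frac D\pi\sqrt{\ell+\ell_0}\ \sim\ \frac{2|\delta|}{\mathcal M\sqrt N}\Big[\langle\alpha_0^2\rangle+\tfrac12\langle|\alpha_1|^2\rangle\Big]^{1/2}.\tag{29}$$

This confirms the narrowing found in Ref. [1], but gives it a different origin. The two-level RMT relation $D=\sigma\sqrt{\pi/2}$ invoked there would make $\sigma$ proportional to $1/N$. According to Eq. (29), that relation holds only at the single length where $\ell+\ell_0=2\pi$. At a given scattering strength, doubling the number of wells halves $D$ but divides $\sigma$ only by $\sqrt2$.

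Equation (29) is equally valid at large $\ell$, where Eq. (16) shows that the spacings are almost Poissonian. The narrowing is the $N^{-1/2}$ law of an average over independent wells, and it does not weaken when level repulsion does.

## VII. Conclusions

The miniband spacings of a long, weakly scattering superlattice follow the one-parameter law of Eq. (9). This law moves monotonically from equal spacings to the Poisson distribution. Its tails, Eqs. (17) and (18), show how it differs from the Wigner surmise at every length, and also how closely it imitates RMT at large gaps. The same formulas give the spacing statistics of the Anderson chain across its ballistic-to-localized crossover.

The connection with the superlattice is a limit as $N\to\infty$, and we have not bounded the corrections for the few-well structures simulated in Ref. [1]. We have also left out wells ending in a $B$ site, and the miniband edges and exact centre, where $e^{4i\eta}=1$ and the phase equation changes.
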